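# A Short Proof that Decisiveness is Undecidable for Polynomial Probabilistic Petri Nets

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Markov chain is decisive with respect to a target set when it almost surely reaches either this set or a state from which the set is unreachable. Finkel, Haddad and Ye proved that decisiveness is undecidable for probabilistic Petri nets with polynomial weights, both for finite and for upward closed targets. We give a simpler proof, by a direct reduction from the halting problem of two-counter programs. In our net, a wrong zero test is exactly as likely as leaving the simulation for the target. Since a path leaves at most once, the expected number of wrong tests is at most one. This counting argument replaces the penalty mechanism and the random walk analysis of the original proof. We then deduce that weights of degree one suffice.

## 1 Introduction

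**Decisiveness.** Abdulla, Ben Henda and Mayr [1] introduced decisiveness in order to approximate reachability probabilities in infinite Markov chains. They showed that probabilistic Petri nets (pPNs) with constant weights are decisive w.r.t. every upward closed set. The same conclusion holds for stochastically monotone well-structured systems [3].

**Dynamic weights.** The situation changes when weights depend on the marking. Finkel, Haddad and Ye [4] established that decisiveness of pPNs with polynomial weights is undecidable, for finite as well as for upward closed targets. This is the main result of their paper and the subject of the present one. The decidability of decisiveness was studied further in [5]. We have not seen the full text of that article, so our comparisons are with [4].

**The difficulty in the previous approach.** The net of [4] simulates a two-counter program over and over, and records the completed simulations in a place $sim$. The more tokens $sim$ holds, the less likely the net is to exit towards the target. However a Petri net may *cheat*, by taking the zero branch of a test whose counter is positive, and can thereby complete the simulation of a non-halting program.

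In [4] cheating is punished: an additional gadget may remove tokens from $sim$. One must then show that the losses outweigh the gains, which is done by bounding $sim$ stochastically by a biased random walk. A separate estimate handles the paths with finitely many simulations.

**Our contributions.**

- We show that no punishment is needed. It suffices to enable the exit exactly when cheating is possible, and with the same weight. A test then needs three transitions and no auxiliary place, instead of five transitions and one auxiliary place. All weights are $1$, except that decrements have weight $1+sim^2$.
- We settle the non-halting case by a single inequality and the first Borel–Cantelli lemma. Apart from elementary probability, the proof only uses the undecidability of the halting problem.
- We deduce that the theorem holds with the weights $1$ and $1+sim$, whereas [4] uses degree four. For upward closed targets this degree is optimal.

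**Borrowed ideas.** From [4] we keep the repeated simulation with reset counters, the place $sim$, the exit followed by a cleaning stage, and the convergent product of the halting case. Letting a decrement race against the zero branch, with errors made rare by a growing token count and by delay stages, is a technique from chemical reaction networks due to Soloveichik, Cook, Winfree and Bruck [7]. Simulations that almost surely make finitely many errors appear in the work of Cummings, Doty and Soloveichik [2]. What we add is the pairing of cheats with exits, and the counting argument that it allows.

**Organisation.** Section 2 gives the definitions. Section 3 proves the theorem and then lowers the degree of the weights. Section 4 concludes.

## 2 Decisive Markov chains and Petri nets

**Notations.** Given a finite set $P$ of places, a *marking* is a vector of $\mathbb N^P$, written as a formal sum of places. The set of markings $\mathbf m'\geq\mathbf m$ is denoted ${\uparrow}\mathbf m$. A polynomial is *positive* if its coefficients lie in $\mathbb N$ and its constant term is nonzero.

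**Definition 1 (polynomial pPN).** A *polynomial pPN* consists of a finite set $P$ of places and a finite set of transitions $t:\mathbf{Pre}(t)\to\mathbf{Post}(t)$, where $\mathbf{Pre}(t),\mathbf{Post}(t)\in\mathbb N^P$. Each transition has a *weight* $W(t)$, which is a positive polynomial in the variables $P$.

A transition $t$ is *enabled* in $\mathbf m$ if $\mathbf m\geq\mathbf{Pre}(t)$, and firing it yields $\mathbf m-\mathbf{Pre}(t)+\mathbf{Post}(t)$. The Markov chain of the net fires, in a marking $\mathbf m$, one enabled transition $t$ chosen with probability proportional to $W(t)(\mathbf m)$. It stays in $\mathbf m$ if no transition is enabled. A *path* is an infinite execution of this chain, together with the transitions that it fires.

**Definition 2 (decisiveness).** Let $A$ be a set of markings. A path is *undecided* if none of its markings belongs to $A$ while $A$ is reachable from each of them. The net is *decisive* w.r.t. $\mathbf m_0$ and $A$ if the set of undecided paths from $\mathbf m_0$ has probability $0$.

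**Two-counter programs.** Such a program $\mathcal P$ has counters $c_1,c_2$ and instructions $0,\dots,n$. Instruction $n$ is **halt**, and every instruction $i<n$ is

- either an *increment*: $c_j\leftarrow c_j+1$; **goto** $i'$,
- or a *test*: **if** $c_j>0$ **then** $c_j\leftarrow c_j-1$; **goto** $i'$ **else goto** $i''$.

We say that $\mathcal P$ *halts* if it reaches instruction $n$ when started at instruction $0$ with $c_1=c_2=0$. Whether a given two-counter program halts is undecidable [6].

## 3 Undecidability for probabilistic Petri nets

### 3.1 Polynomial weights

**Theorem 3** (Finkel, Haddad and Ye [4]). *Decisiveness of polynomial pPNs is undecidable w.r.t. a finite set, and also w.r.t. an upward closed set.*

**Proof.** Let $\mathcal P$ be a two-counter program. We first turn it into a looping program $\mathcal P^\circ$, with a third counter $sim$ that is never tested, by replacing **halt** with:

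- $n$: $\;sim\leftarrow sim+1$; $c_1\leftarrow c_1+1$; **goto** $n+1$
- $n+1$: **if** $c_1>0$ **then** $c_1\leftarrow c_1-1$; **goto** $n+1$ **else goto** $n+2$
- $n+2$: **if** $c_2>0$ **then** $c_2\leftarrow c_2-1$; **goto** $n+2$ **else goto** $0$

These instructions ensure the following property.

> $(\ast)$ From instruction $n$, whatever the counter values, $\mathcal P^\circ$ performs at least one decrement and arrives at instruction $0$ with $c_1=c_2=0$. So it comes back to instruction $n$ if and only if $\mathcal P$ halts.

**The net.** The net $\mathcal N$ has places $p_0,\dots,p_{n+2},c_1,c_2,sim,stop$, initial marking $\mathbf m_0=p_0$, and the following transitions.

| for | transition | weight |
|---|---|---|
| each increment $i<n$ | $inc_i:\ p_i\to p_{i'}+c_j$ | $1$ |
| instruction $n$ | $again:\ p_n\to p_{n+1}+c_1+sim$ | $1$ |
| each test $i$ of $\mathcal P^\circ$ | $dec_i:\ p_i+c_j\to p_{i'}$ | $1+sim^2$ |
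| | $zero_i:\ p_i\to p_{i''}$ | $1$ |
| | $exit_i:\ p_i+c_j\to stop$ | $1$ |
| each $x\in\{c_1,c_2,sim\}$ | $clean_x:\ stop+x\to stop$ | $1$ |

Let $A$ be either the singleton $\{stop\}$ or the upward closed set ${\uparrow}stop$. We prove that $\mathcal N$ is decisive w.r.t. $\mathbf m_0$ and $A$ if and only if $\mathcal P$ does not halt.

**Its behaviour.** In every reachable marking, the places $p_0,\dots,p_{n+2},stop$ together hold exactly one token. There are three cases.

1. The token is in $stop$. Only cleaning transitions can fire, and they lead in finitely many steps to the marking $stop\in A$. In particular, *a path exits at most once, and a path that exits reaches $A$*.
2. The token is in $p_i$, where $i$ tests a counter that is currently positive. We call such a marking *branching*. The enabled transitions are $dec_i$, which executes instruction $i$, together with $exit_i$ and $zero_i$. Firing $zero_i$ in such a marking is a *cheat*.
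3. The token is in $p_i$ and the marking is not branching. Exactly one transition is enabled, and it executes instruction $i$.

$\bullet$ **Assume that $\mathcal P$ halts.** Let $\sigma$ be the path that never cheats and never exits, that is, the execution of $\mathcal P^\circ$. By $(\ast)$ it consists of rounds $r=0,1,2,\dots$, where round $r$ leads from $p_0+r\cdot sim$ to $p_0+(r+1)\cdot sim$. All rounds execute the same instructions, among which are $d\geq1$ decrements.

The path $\sigma$ never marks $stop$, so it avoids $A$. Each of its markings is followed by a branching one, from which the net can exit and reach $A$. Hence $\sigma$ is undecided.

During round $r$ there are at least $r$ tokens in $sim$, so each decrement has probability at least $\frac{r^2+1}{r^2+3}$. All other steps of $\sigma$ have probability $1$. Since $\sum_r\frac{2}{r^2+3}$ converges,
$$\mathbf{Pr}(\{\sigma\})\ \geq\ \prod_{r\geq0}\Big(1-\frac{2}{r^2+3}\Big)^{d}\ >\ 0 .$$
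Thus $\mathcal N$ is not decisive.

$\bullet$ **Assume that $\mathcal P$ does not halt.** For an integer $K\geq1$, call a firing *$K$-light* if it occurs in a branching marking and its weight there is at most $K$. Let $\Omega_K$ be the set of paths with infinitely many $K$-light firings.

*Each $\Omega_K$ has probability $0$.* A branching marking enables three transitions, one of which is an exit of weight $1$. Conditioning on the marking that precedes step $k$, we get
$$\mathbf{Pr}(\text{step }k\text{ is }K\text{-light})\ \leq\ 3K\cdot\mathbf{Pr}(\text{step }k\text{ is an exit}).$$
A path exits at most once, so the right-hand sides sum over $k$ to at most $3K$. The first Borel–Cantelli lemma gives $\mathbf{Pr}(\Omega_K)=0$.

*Each undecided path $\sigma$ lies in some $\Omega_K$.* Such a path never exits. It visits branching markings infinitely often: otherwise some suffix of $\sigma$ would be the only path from its first marking, and $A$ would be unreachable from that marking. If $\sigma$ cheats infinitely often, then $\sigma\in\Omega_1$. If not, some suffix of $\sigma$ is an execution of $\mathcal P^\circ$, and by $(\ast)$ this suffix fires $again$ at most once. Then $sim$ is bounded along $\sigma$, so all weights along $\sigma$ are bounded by some $K$, and $\sigma\in\Omega_K$.

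The undecided paths are therefore covered by countably many null sets, and $\mathcal N$ is decisive. $\qquad\blacksquare$

**Observation.** The proof remains valid when the weight of the transitions $dec_i$ is any positive polynomial $w(sim)$ with $w(s)\geq1+s^2$ for all $s\in\mathbb N$. Indeed, the halting case only uses this lower bound, and the non-halting case only uses that $w$ is bounded when $sim$ is.

### 3.2 Weights of degree one

The following refinement is not needed for Theorem 3. It obtains the effect of a quadratic weight by offering each decrement twice.

**Corollary 4.** *Theorem 3 holds even for nets in which every weight is $1$ or $1+sim$, for a single place $sim$.*

**Proof.** Build $\mathcal N'$ from $\mathcal N$ by adding, for each test $i$, a place $q_i$ and replacing the three transitions of this test with:

- $p_i+c_j\to p_{i'}$ and $q_i+c_j\to p_{i'}$, of weight $1+sim$;
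- $p_i\to q_i$, $\ q_i\to p_{i''}$ and $q_i+c_j\to stop$, of weight $1$.

Consider test $i$ with $s$ tokens in $sim$. If $c_j$ is empty, the token of $p_i$ moves to $p_{i''}$ in two steps. Otherwise the cheat and the exit each occur with probability $\frac1{s+2}\cdot\frac1{s+3}$, and the decrement occurs with the remaining probability.

So erasing from the paths of $\mathcal N'$ the markings in which some $q_i$ is marked yields the Markov chain of $\mathcal N$ with decrement weight
$$w(s)=(s+2)(s+3)-2=s^2+5s+4 .$$
An erased marking is not in $A$ and is followed by a kept one. From a kept marking, $A$ is reachable in one net if and only if it is reachable in the other. Hence a path is undecided if and only if its image is, and the Observation concludes the proof. $\qquad\blacksquare$

## 4 Conclusion and perspectives

Pairing each wrong zero test with an equally likely exit reduces the theorem of [4] to one convergent product and one convergent sum. The table gives the resulting status of decisiveness for pPNs, where U stands for undecidable.

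| weights | finite target | upward closed target |
|---|---|---|
| constant | not treated here | always decisive [1, Corollary 4.4] |
| degree one | U [Corollary 4] | U [Corollary 4] |
| polynomial | U ([4] and Theorem 3) | U ([4] and Theorem 3) |

The case of constant weights and a finite target was left open in [4]. Our reduction treats both kinds of target at once, so by [1] it cannot work with constant weights. That case needs an argument specific to finite targets.
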